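\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DO}{\mathcal D_0}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title[The completion under upper curvature bounds]{The Completion of the Manifold of Riemannian Metrics under Upper Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
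Clarke identified the $L^2$ completion of the manifold of Riemannian metrics on a closed manifold with a space of measurable semimetrics of finite volume. We show that in dimension at least four the same space, with the same distance, is the completion of the set of metrics of negative Ricci curvature, even when distances are measured along paths inside this set. The result holds for every open upper bound on the Ricci curvature, and it fails under any pointwise pinching of negative Ricci curvature. We prove the corresponding theorem for constant negative scalar curvature in dimension at least three, and deduce that a higher-dimensional analogue of the Weil--Petersson distance vanishes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\M$ be the Fr\'echet manifold of smooth Riemannian metrics on a closed, connected, oriented manifold $M$ of dimension $n\ge3$, and let $d$ be the distance function of its $L^2$ metric. Clarke \cite{C1} proved that the completion of $(\M,d)$ is $\M_f/{\sim}$. Here $\M_f$ is the set of measurable, positive semidefinite, symmetric $(0,2)$-tensor fields of finite volume, and two of these are identified if at almost every point they are equal or both degenerate.

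In this paper we determine how far that theorem survives when the curvature is bounded above. For $\N\subset\M$, let $d_\N$ be the infimum of the lengths of paths \emph{contained in} $\N$. For $\tau<1/n$ and $\kappa\in\R$, set
\[
\M_{\tau,\kappa}:=\{g\in\M \mid \Ric(g)<(\tau\scal(g)+\kappa)\,g\}.
\]
Thus $\M_{0,0}$ consists of the metrics of negative Ricci curvature. Taking $\tau<0$ weakens this condition, and taking $\tau>0$ adds a pointwise pinching.

\begin{thm*}
Let $\N=\M_{\tau,\kappa}$.
\begin{enumerate}
\item If $\tau<0$, or if $\tau=0$ and $n\ge4$, then $d_\N=d$ on $\N$, and the completion of $(\N,d_\N)$ is isometric to $\M_f/{\sim}$ by the extension of the inclusion.
\item If $\tau>0$, then $d_\N$ and $d$ induce different topologies at every point of $\N$, so the conclusion of \textup{(1)} fails.
\item If $\tau=0$ and $n=3$, then the completion of $(\N,d_\N)$ maps onto $\M_f/{\sim}$, and this map has an isometric right inverse.
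\end{enumerate}
The conclusion of \textup{(1)} also holds for every open upper bound on the Ricci curvature \textup{(}Definition~\ref{dfn:U}\textup{)} if $n\ge4$, and for the metrics of constant negative scalar curvature if $n\ge3$.
\end{thm*}

Clarke's theorem is the case in which the upper bound is vacuous, and we use it to identify $\overline\M$. Part (1) says that every point of $\M_f/{\sim}$ is reached, and every distance is approached, by paths along which the Ricci curvature stays as negative as we wish. By part (2), negative Ricci curvature is the exact threshold in this family when $n\ge4$. One point is left open: we do not know whether the map in (3) is injective. The assumption $n\geq 3$ is needed, since on a surface the Gauss--Bonnet theorem bounds the area of the metrics in $\M_{0,-1}$.

The space $\overline\M$ has been studied further in several papers. Clarke \cite{C2} computed its distance function and showed that it is CAT(0). Clarke and Rubinstein \cite{CR} found the completion of the space of K\"ahler metrics in a fixed class. Mio \cite{Mio} recently showed that the distance between two diffeomorphism orbits depends only on their volumes. On the side of curvature, Lohkamp \cite{L1,L2} proved that every manifold of dimension at least three has a metric of negative Ricci curvature, and in \cite{L3} he studied the homotopy type of the space of such metrics. That work does not address the lengths of paths. We know of no earlier description of the intrinsic completion under an upper curvature bound.

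Lohkamp's construction inserts many small copies of one compactly supported deformation of $\R^n$, which we call a seed. We carry such seeds along a given path. The main difficulty is to create them in the first place, continuously and at negligible cost, without violating the curvature bound. We do this by opening a cone at a point. In dimension at least four, a transverse traceless oscillation of the cross-section turns an arbitrarily slight opening into an arbitrarily large one, while the Ricci curvature remains negative.

The paper is organized as follows.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.

In Section~\ref{sec:seeds}, we show that once enough seeds are present, any path in $\M$ can be replaced by one of almost the same length that satisfies the curvature bound.

In Section~\ref{sec:create}, we create the seeds. This is the central step.

In Section~\ref{sec:completion}, we combine these results to prove parts (1) and (3), and in Section~\ref{sec:pinched} we prove part (2).

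In Section~\ref{sec:teich}, we treat constant scalar curvature and give the application to the Weil--Petersson distance.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Manifold of Metrics and its Subsets}

The $L^2$ metric is given by $\|h\|_g^2=\int_M|h|_g^2\,d\mu_g$, and a piecewise smooth path has length $L(g_t)=\int\|\dot g_t\|_{g_t}dt$. We allow $d_\N$ to be infinite, and write $\overline\N$ for the completion of $(\N,d_\N)$. Since $d\le d_\N$, the inclusion extends to a $1$-Lipschitz map $\iota:\overline\N\to\overline\M$.

\begin{dfn}
A subset $\N\subset\M$ is \emph{full} if $\iota$ is a surjective isometry. Equivalently, $\N$ is $d$-dense in $\M$ and $d_\N=d$ on $\N$.
\end{dfn}

Let $\DO$ denote the group of diffeomorphisms isotopic to the identity.

\begin{thm}[{\cite[Thm.~5.17, Lemma~2.5]{C1}}]\label{thm:clarke}
There is a natural identification $\overline\M\cong\M_f/{\sim}$. The function $g\mapsto\sqrt{\Vol(M,g)}$ is $\frac{\sqrt n}{4}$-Lipschitz with respect to $d$.
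\end{thm}

\begin{thm}[{\cite[Thm.~1.1]{Mio}}]\label{thm:mio}
If $g_0,g_1\in\M$ have the same volume, then $\inf_{\varphi\in\DO}d(g_0,\varphi^*g_1)=0$.
\end{thm}

Mio's theorem is used only in Corollaries~\ref{cor:notfull} and \ref{cor:wp}.

\subsection{Upper Ricci Bounds}

\begin{dfn}\label{dfn:U}
An \emph{upper Ricci bound} is a nonempty, open, $O(n)$-invariant set $U$ of symmetric $n\times n$ matrices such that $A\in U$ and $B\le A$ imply $B\in U$. A metric \emph{satisfies $U$} at a point if its Ricci tensor, in an orthonormal frame there, lies in $U$. We write $\M_U$ for the set of metrics satisfying $U$ everywhere, and $d_U$ for $d_{\M_U}$.

We call $U$ \emph{soft} if it contains $\{A\mid A\le(\tau\tr A-K)I\}$ for some $\tau<0$ and $K>0$.
\end{dfn}

For $\tau\le0$ the set $\M_{\tau,\kappa}$ is of the form $\M_U$, and $U$ is soft if $\tau<0$. The condition $\scal<\kappa$ is also soft. Given $U$, we fix $K>0$ with $-KI\in U$. A metric then satisfies $U$ wherever $\Ric(g)\le-Kg$.

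\subsection{Notation and Conventions}

The letters $c,C$ denote positive constants that may change from line to line. The Euclidean metric is $\delta$, the Euclidean ball of radius $R$ about the origin is $B_R$, and the round metric of $S^{n-1}$ is $\gamma$. We use $\Delta=\tr\nabla^2$ and set
\[
\HH_g u:=(n-2)\nabla^2u+(\Delta u)\,g .
\]
This tensor does not change when $g$ is multiplied by a constant. We have
\begin{gather}
\Ric(e^{2u}g)=\Ric(g)-\HH_gu-(n-2)\bigl(|du|^2g-du\otimes du\bigr)\le\Ric(g)-\HH_gu,\label{eq:conf}\\
\HH_g(\psi\circ f)\ge\psi'\,\HH_gf+\psi''\,|df|^2g\qquad\text{wherever }\psi''\ge0.\label{eq:chain}
\end{gather}
On $\R^n\setminus\{0\}$ we put $z=\log|y|$, so that $\delta=e^{2z}(dz^2+\gamma)$. For a radial function $u$, primes denote derivatives in $z$, and
\begin{equation}\label{eq:radial}
\HH_\delta u=(n-1)u''\,dz^2+\bigl(u''+2(n-2)u'\bigr)\gamma .
\end{equation}

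\section{Seeds}\label{sec:seeds}

Throughout this section $n\ge3$ and $U$ is any upper Ricci bound. The construction is Lohkamp's covering argument \cite{L1,L2}, to which we add a parameter and estimates of length.

\subsection{Planting a Seed}

\begin{dfn}
A \emph{seed} is a smooth symmetric $(0,2)$-tensor field $k$ on $\R^n$, vanishing outside $B_1$, such that $\delta+k$ is a metric whose Ricci curvature is negative wherever the $2$-jet $j^2k$ is nonzero.
\end{dfn}

In particular, $\Ric(\delta+k)\le0$ everywhere.

\begin{thm}[{Lohkamp \cite{L2}; see also \cite[\S III]{L1}}]\label{thm:lohkamp}
For $n\ge3$ there is a metric $\delta+k$ on $\R^n$ that has negative Ricci curvature on $B_1$ and equals $\delta$ outside $B_1$.
\end{thm}

We fix this seed $k$; a second one will appear only in Section~\ref{sec:three}. Let $g\in\M$, and let $P\subset M$ be a finite set with an oriented orthonormal frame at each point. Denote by $x$ the resulting normal coordinates at $p\in P$. If the balls $\{|x|\le s\}$ are embedded and disjoint, we \emph{plant} the seed with size $s$ by setting
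\[
g^s:=g+\sum_{p\in P}k_{ij}(x/s)\,dx^i\,dx^j .
\]

\begin{lem}\label{lem:plant}
There are constants $s_0,c,C,m>0$, independent of $P$ and of the frames, such that the following hold for $s\le s_0$.
\begin{enumerate}
\item $\Ric(g^s)\le Cg^s$ everywhere, and $\Ric(g^s)\le-cs^{-2}g^s$ where $|x|\le s/2$.
\item If $g\in\M_U$, then $e^{2v}g^s$ satisfies $U$ at every point where $|v|\le m$ and $\HH_{g^s}v\ge-mg^s$. In particular, $g^s\in\M_U$.
\item $\|\partial_sg^s\|_{g^s}\le C|P|^{1/2}s^{n/2-1}$.
\end{enumerate}
The constants are locally uniform in $g$ for the $C^\infty$ topology. Parts \textup{(2)} and \textup{(3)} hold for every seed.
\end{lem}

\begin{proof}
In the coordinates $y=x/s$ we have $s^{-2}g^s=\delta+k+q$, where $\|q\|_{C^2(B_1)}\le Cs^2$. The Ricci tensor is a smooth function of the $2$-jet of the metric and vanishes at $\delta$. Hence
\[
|\Ric(\delta+k+q)-\Ric(\delta+k)-\Ric(\delta+q)|\le C\,|j^2k|\,|j^2q|.
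\]
In the coordinates $x$, this says
\begin{equation}\label{eq:plant}
\Ric(g^s)_{ij}=s^{-2}\Ric(\delta+k)_{ij}(y)+\Ric(g)_{ij}+O(|j^2k(y)|),
\end{equation}
which gives (1).

By compactness and Definition~\ref{dfn:U}, there is $m_1>0$ such that a metric $\tilde g$ satisfies $U$ wherever $|\tilde g-g|_g\le m_1$ and $\Ric(\tilde g)\le\Ric(g)+m_1g$. Choose $m_2$ and $m$ small. By \eqref{eq:conf} and \eqref{eq:plant}, this criterion applies to $e^{2v}g^s$ where $|j^2k|\le m_2$, and also outside the balls. On the compact set where $|j^2k|\ge m_2$, the metric $\delta+k$ has negative Ricci curvature. There $\Ric(e^{2v}g^s)\le(C-cs^{-2})g^s\le-Ke^{2v}g^s$ for small $s$. This proves (2).

Finally, $|\partial_sg^s|\le C/s$, and $\partial_sg^s$ is supported in a set of volume at most $C|P|s^n$. This proves (3).
\end{proof}

The proof is local, so it also applies over relatively compact subsets of $\R^n$.

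\subsection{Following a Path}

\begin{prop}\label{prop:follow}
The set $\M_U$ is $d$-dense in $\M$. Furthermore, given $g_0,g_1\in\M_U$ and $\epsilon>0$, there is a finite set $P$, with frames for $g_0$ and for $g_1$, such that
\[
d_U(g_0^s,g_1^s)\le d(g_0,g_1)+\epsilon\qquad\text{for all sufficiently small }s.
\]
\end{prop}

\begin{proof}
Let $g_t$, $t\in[0,1]$, be any smooth path in $\M$, and choose $\Lambda\ge1$ with $\Lambda^{-2}g_0\le g_t\le\Lambda^2g_0$. We will choose $R>2\Lambda$ large, then $\eta$ small, then $s$ small. Constants may depend on the path. Those with a subscript $R$ may also depend on $R$, but none depends on $s$.

Let $P$ be a maximal $Rs$-separated set for $g_0$, so that $|P|\le C(Rs)^{-n}$. Choose oriented $g_0$-orthonormal frames on $P$, and apply $(g_0^{-1}g_t)^{-1/2}$ to obtain frames for $g_t$. The $g_t$-balls of radius $s$ about $P$ are disjoint and have total volume at most $CR^{-n}$. The normal coordinates $x_t$ vanish at $p$ for all $t$, so $|\partial_tx_t|\le Cs$ on these balls. Hence $|\partial_tg_t^s|\le C$ there, and
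\begin{equation}\label{eq:length}
L(g_t^s)\le L(g_t)+CR^{-n/2}.
\end{equation}

We now spread the negative curvature of the seeds over $M$. Put $\hat g=s^{-2}g_t^s$, $\rho_p=\operatorname{dist}_{g_0}(p,\cdot)/s$ and $\rho_0=1/(2\Lambda)$. In rescaled $g_0$-normal coordinates on $\{\rho_p\le2R\}$, the metrics $\hat g$ are uniformly positive and bounded in $C^1$. So $|d\rho_p|_{\hat g}\ge c_R$ and $|\HH_{\hat g}\rho_p|_{\hat g}\le C_R$ where $\rho_0\le\rho_p\le2R$.

Let $\psi$ be a smooth function on $[0,\infty)$ that is constant near $0$, equals $\exp(-A/(2R-\rho))$ on $[\rho_0,2R)$, and vanishes on $[2R,\infty)$. On $[\rho_0,2R)$ we have $\psi''\ge|\psi'|(A-4R)/(4R^2)$. By \eqref{eq:chain}, we can therefore fix $A=A_R$ so that
\begin{equation}\label{eq:halo}
\HH_{\hat g}\psi(\rho_p)\ge|\psi'(\rho_p)|\,\hat g\qquad\text{where }\rho_p\ge\rho_0 .
\end{equation}
Set $v=\sum_p\psi(\rho_p)$ and $Z=\bigcup_p\{\rho_p<\rho_0\}$. Note that $v$ does not depend on $t$. The supports of the summands have bounded overlap, and every point has $\rho_p\le R$ for some $p$. Thus
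\[
|v|+|\HH_{\hat g}v|_{\hat g}\le C_R\quad\text{on }M,\qquad \HH_{\hat g}v\ge c_R\,\hat g\quad\text{on }M\setminus Z .
\]
By Lemma~\ref{lem:plant}(1), $\Ric(\hat g)\le Cs^2\hat g$ on $M$ and $\Ric(\hat g)\le-c\hat g$ on $Z$. Take $\eta$ with $\eta C_R\le c/2$. Then \eqref{eq:conf} gives, for small $s$,
\[
\Ric(e^{2\eta v}g_t^s)\le-\tfrac12\min(c,\eta c_R)\,s^{-2}g_t^s\le-Ke^{2\eta v}g_t^s .
\]
So $e^{2\eta v}g_t^s$ is a path in $\M_U$, and its length is at most $e^{n\eta C_R/2}L(g_t^s)$.

For a constant path $g$, we get an element of $\M_U$ with $d(g,e^{2\eta v}g^s)\le CR^{-n/2}+C\eta C_R$. This proves density.

Now let $g_0,g_1\in\M_U$, and suppose also that $\eta C_R\le m$. For $i=0,1$, the path $e^{2\lambda v}g_i^s$, $\lambda\in[0,\eta]$, satisfies $U$ on $Z$ by the estimate just used, and off $Z$ by Lemma~\ref{lem:plant}(2). Its length is at most $C\eta C_R$. Keeping $P$ fixed, we can then shrink the seeds to any size $s'\le s$. By Lemma~\ref{lem:plant}, this path lies in $\M_U$ and has length at most $C(|P|s^n)^{1/2}\le CR^{-n/2}$. With \eqref{eq:length}, we obtain
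\[
d_U(g_0^{s'},g_1^{s'})\le e^{n\eta C_R/2}\bigl(L(g_t)+CR^{-n/2}\bigr)+C\eta C_R+CR^{-n/2}.
\]
Choosing $g_t$ almost minimizing, $R$ large and $\eta$ small finishes the proof.
\end{proof}

\section{Creating Seeds}\label{sec:create}

The goal of this section is to show that $d_U(g,g^s)\to0$ as $s\to0$. We first solve a model problem on a cone over $S^{n-1}$, and then transfer the solution to $M$.

\subsection{A Potential and a Tensor}

\begin{lem}\label{lem:potential}
There is a smooth radial function $u$ on $\R^n$ such that $\HH_{\delta+tk}u>0$ on $\R^n$ for all $t\in[0,1]$, and such that on $\{z\ge0\}$ we have $u'>0$, $u''>0$, and $u-z$, $u'$, $u''$ are bounded.
\end{lem}

\begin{proof}
Let $f=|y|^2$. Since $f$ has a nondegenerate minimum at $0$, we have $\HH_{\delta+tk}f>0$ near $0$, uniformly in $t$. Elsewhere $df\ne0$. By \eqref{eq:chain}, $\HH_{\delta+tk}e^{Af}>0$ on $\overline{B_1}$ for large $A$. The function $e^{Af}$ has positive first and second derivatives in $z$. Modify it for $z\ge1$, keeping the second derivative positive and making it equal to $e^{-z}$ for large $z$. Then divide by the limit of the first derivative. Outside $B_1$, positivity follows from \eqref{eq:radial}.
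\end{proof}

The next lemma is the only place where we need $n\ge4$.

\begin{lem}\label{lem:tt}
If $n\ge4$, there is a symmetric endomorphism field $\sigma$ on $(S^{n-1},\gamma)$ with $\tr\sigma=0$, $\dv\sigma=0$ and $\tr\sigma^2\ge1$ everywhere.
\end{lem}

\begin{proof}
Write $\R^n=\R^2\oplus\R^{n-2}$. Let $W$ be the algebraic curvature tensor whose curvature operator is $-(n-2)$ on $\Lambda^2\R^2$, is $1$ on $\R^2\wedge\R^{n-2}$, and is $-2/(n-3)$ on $\Lambda^2\R^{n-2}$. Its Ricci tensor vanishes. At $y\in S^{n-1}$ define $\gamma(\sigma X,Y)=W(y,X,y,Y)$. Then
\[
\gamma((\nabla_V\sigma)X,Y)=W(V,X,y,Y)+W(y,X,V,Y),
\]
so both $\tr\sigma$ and $\dv\sigma$ vanish. Each $y$ lies in a plane spanned by a vector of $\R^2$ and a vector of $\R^{n-2}$. For the unit vector $X\perp y$ in that plane, $\gamma(\sigma X,X)=1$.
\end{proof}

\subsection{The Model Problem}

For $\epsilon>0$, let $h_0=e^{2\epsilon u}\delta$ and $h_1=e^{2\epsilon u}(\delta+k)$. Both have negative Ricci curvature by \eqref{eq:conf}. At infinity they resemble the cone over a sphere of radius $1+\epsilon$.

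\begin{prop}\label{prop:model}
Suppose that $n\ge4$ and $\tau=0$, or that $n\ge3$ and $\tau<0$. For every $\epsilon>0$ there is a piecewise smooth path of metrics $h_t$ on $\R^n$ from $h_0$ to $h_1$, equal to $h_0$ outside a fixed compact set, with $\Ric(h_t)<\tau\scal(h_t)h_t$.
\end{prop}

\begin{proof}
Negative Ricci curvature implies the required inequality. By \eqref{eq:conf} and Lemma~\ref{lem:potential}, there is $N>0$ such that $e^{2(\epsilon+N\vartheta^2)u}(\delta+tk)$ has negative Ricci curvature on $\overline{B_1}$ whenever $(\vartheta,t)\in[0,1]^2$ satisfies $t=0$, $\vartheta=1$ or $t=1$. These three sides of the square form a path from $(0,0)$ to $(0,1)$.

It therefore suffices to construct a smooth family $H_\vartheta$, $\vartheta\in[0,1]$, of metrics on $\{z\ge0\}$ that satisfy the curvature inequality and have these properties: $H_0=h_0$; all $H_\vartheta$ equal $h_0$ outside a fixed compact set; and near $z=0$, $H_\vartheta$ is a constant multiple of $e^{2(\epsilon+N\vartheta^2)u}\delta$. We then fill in $B_1$ with the same multiple of the metric above.

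Choose a smooth nondecreasing function $b$ on $[0,2]$ that equals $Nu'$ near $0$ and is a constant $B$ on $[1,2]$. We will extend $b$ to a nonnegative function of compact support on $[0,\infty)$. Given the extension, put
\[
w=z+\epsilon u-\vartheta^2\int_z^\infty b,\qquad a=w'=1+\epsilon u'+\vartheta^2b .
\]
Then $a\ge a_*:=1+\epsilon u'|_{z=0}>1$ and $a'>\vartheta^2b'$. Below, $\eta>0$ is a small number that depends on $a_*$, $n$ and $\tau$, but \emph{not} on $B$.

\emph{The case $n\ge4$, $\tau=0$.} Choose $\phi_1\in C_c^\infty(2,\infty)$ with $\|\phi_1\|_{C^2}\le\eta$ and $\int(\phi_1')^2=8(n-1)B$. A multiple of a sum of many disjoint translates of one bump function will do. Extend $b$ by
\[
b(z)=\frac1{8(n-1)}\int_z^\infty(\phi_1')^2\qquad(z\ge1).
\]
With $\phi=\vartheta\phi_1$, we have $a'>-(\phi')^2/(8(n-1))$ on all of $\{z\ge0\}$. Define
\[
H_\vartheta=e^{2w}(dz^2+\gamma_z),\qquad\gamma_z=\gamma(e^{\phi(z)\sigma}\,\cdot\,,\cdot).
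\]
The three listed properties are clear, so it remains to compute the curvature.

For the metric $dz^2+\gamma_z$, the level sets of $z$ have shape operator $S=\frac12\phi'\sigma$, which is traceless. The Ricci tensor of this metric has normal component $-\tr S^2$, mixed component $\dv_{\gamma_z}S$, and tangential component $\Ric(\gamma_z)-\gamma_z(S'\cdot,\cdot)$. Also $\nabla^2w=a'dz^2+a\,\gamma_z(S\cdot,\cdot)$ and $\Delta w=a'$. Since $\dv_\gamma\sigma=0$, we have $|\dv_{\gamma_z}\sigma|\le C|\phi|$. Thus the identity in \eqref{eq:conf} gives, for a $\gamma_z$-unit vector $X$ tangent to the sphere,
\begin{align*}
\Ric(H_\vartheta)(\partial_z,\partial_z)&=-(n-1)a'-\tfrac14(\phi')^2\tr\sigma^2<-\tfrac18(\phi')^2,\\
|\Ric(H_\vartheta)(\partial_z,X)|&\le C\eta|\phi'|,\\
\Ric(H_\vartheta)(X,X)&\le-(n-2)(a^2-1)-a'+C\eta a,
\end{align*}
where $C$ depends only on $\sigma$. Now $-a'\le\eta^2$, and $a/(a^2-1)$ is bounded for $a\ge a_*$. So for small $\eta$ the last line is at most $-c_*$, where $c_*=\frac12(a_*^2-1)$. If in addition $C^2\eta^2\le c_*/8$, then $\Ric(H_\vartheta)$ is negative definite.

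\emph{The case $n\ge3$, $\tau<0$.} Extend $b$ with $b'\ge-\eta$, and set $H_\vartheta=e^{2w}(dz^2+\gamma)$. Relative to $dz^2+\gamma$, the Ricci tensor has eigenvalues
\[
\mu_1=-(n-1)a'\quad\text{(once)},\qquad\mu_2=-(n-2)(a^2-1)-a'\quad\text{($n-1$ times)}.
\]
For small $\eta$ we have $\mu_1\le(n-1)\eta$ and $\mu_2\le-c_*$. Hence
\[
\tau\bigl(\mu_1+(n-1)\mu_2\bigr)\ge|\tau|(n-1)(c_*-\eta)>(n-1)\eta\ge\max(\mu_1,\mu_2).\qedhere
\]
\end{proof}

Cones whose cross-section varies slowly were used by Perelman \cite{Per} and by Colding and Naber \cite{CN} to construct examples with lower Ricci bounds. For a lower bound, the term $-\tr S^2$ is a loss that must be absorbed. Here it is what allows $a$ to decrease from a large value back to one near $1$.

\subsection{Passing to the Manifold}

\begin{lem}\label{lem:transplant}
Let $\tau=0$, or let $U$ be soft with constant $\tau<0$. Let $h_t$ be a piecewise smooth path of metrics on $\overline{B_R}$, independent of $t$ near the boundary, with $\Ric(h_t)<\tau\scal(h_t)h_t$. Suppose that $g_{0,s},g_{1,s}\in\M_U$ agree outside a compact subset of a coordinate ball $B_R\subset M$, whose chart may depend on $s$. Suppose also that $\lambda_s^{-2}g_{i,s}\to h_i$ smoothly on $\overline{B_R}$ for $i=0,1$, where $\lambda_s\to0$ as $s\to0$. Then $d_U(g_{0,s},g_{1,s})\to0$.
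\end{lem}

\begin{proof}
On $B_R$, consider the path
\[
\lambda_s^2h_t+(1-t)(g_{0,s}-\lambda_s^2h_0)+t\,(g_{1,s}-\lambda_s^2h_1).
\]
It equals $g_{0,s}$ near the boundary, so it extends to a path from $g_{0,s}$ to $g_{1,s}$. After division by $\lambda_s^2$ it converges smoothly to $h_t$. Its metrics therefore satisfy $\Ric(g)\le(\tau\scal(g)-c\lambda_s^{-2})g$ on $B_R$, so they lie in $\M_U$ for small $s$. The length of the path is $O(\lambda_s^{n/2})$.
\end{proof}

\begin{prop}\label{prop:create}
Suppose that $n\ge4$ or that $U$ is soft. For $g\in\M_U$ and any fixed finite set $P$ with frames, $d_U(g,g^s)\to0$ as $s\to0$.
\end{prop}

\begin{proof}
The construction takes place in a small ball about each point of $P$, and can be made in all these balls at once. So we describe it at one point. Fix a small $r_0$ and a cutoff function $0\le\chi\le1$ that equals $1$ for $|x|\le r_0$ and $0$ for $|x|\ge2r_0$. Put
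\[
r=\sqrt{|x|^2+s^2},\qquad v_s=\chi\cdot\bigl(u(x/s)+\log s+r\bigr).
\]
By Lemma~\ref{lem:potential}, $u(x/s)+\log s=\log r+O(1)$. Let $\bar g$ be either $g$ or $g^s$. We claim that on $\{|x|\le2r_0\}$, for small $s$,
\begin{equation}\label{eq:vs}
v_s\le C,\qquad|v_s|\le C(1+|\log r|),\qquad\HH_{\bar g}v_s\ge(c/r-C)\,\bar g,
\end{equation}
with constants independent of $s$.

Only the last inequality needs proof. On $\{|x|\le s\}$, in the coordinates $y=x/s$, we have $v_s-\log s\to u$, while $s^{-2}\bar g$ tends to $\delta$ or $\delta+k$. So $\HH_{\bar g}v_s\ge cs^{-2}\bar g$ there. On $\{s\le|x|\le r_0\}$ we have $\bar g=g=\delta+O(|x|^2)$, with Christoffel symbols $O(|x|)$, and $|\partial^jv_s|\le C|x|^{-j}$ for $j=1,2$. Hence $\HH_gv_s=\HH_\delta v_s+O(1)$. As $r$ is convex, $\HH_\delta v_s\ge\HH_\delta r\ge(n-1)r^{-1}\delta$. On the remaining annulus, $v_s$ is bounded in $C^2$. This proves \eqref{eq:vs}.

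Next, there is $\epsilon_0>0$, independent of $s$, such that $e^{2\lambda v_s}\bar g\in\M_U$ for $0\le\lambda\le\epsilon_0$. At points where $\lambda|v_s|\le m$, this follows from \eqref{eq:vs} and Lemma~\ref{lem:plant}(2), applied with $P$ empty if $\bar g=g$. At the other points, \eqref{eq:vs} gives $\lambda/r\ge\lambda e^{m/(C\lambda)-1}$, and this tends to infinity as $\lambda\to0$. By \eqref{eq:conf} and Lemma~\ref{lem:plant}(1), at such points
\[
\Ric(e^{2\lambda v_s}\bar g)\le(C-c\lambda/r)\,\bar g\le-Ke^{2\lambda v_s}\bar g
\]
once $\epsilon_0$ is small.

The functions $v_s$ are bounded above and bounded in $L^2$. So for $0<\epsilon\le\epsilon_0$,
\[
d_U(\bar g,e^{2\epsilon v_s}\bar g)\le C\epsilon .
\]
Now fix $\epsilon$ and let $s\to0$. In the coordinates $y$, the metrics $s^{-2-2\epsilon}e^{2\epsilon v_s}g$ and $s^{-2-2\epsilon}e^{2\epsilon v_s}g^s$ agree outside $B_1$, and converge smoothly on compact sets to $h_0$ and $h_1$. Proposition~\ref{prop:model} and Lemma~\ref{lem:transplant} give $d_U(e^{2\epsilon v_s}g,e^{2\epsilon v_s}g^s)\to0$. Thus $\limsup_{s\to0}d_U(g,g^s)\le2C\epsilon$, and $\epsilon$ was arbitrary.
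\end{proof}

\section{The Completion of $\M_U$}\label{sec:completion}

We first prove the main result, and then show what remains true in dimension three without softness.

\subsection{Proof of the Main Result}

\begin{thm}\label{thm:main}
Let $U$ be an upper Ricci bound. Suppose that $n\ge4$, or that $n=3$ and $U$ is soft. Then $\M_U$ is full. That is, $d_U=d$ on $\M_U$, and the inclusion extends to an isometry
\[
\overline{(\M_U,d_U)}\cong\M_f/{\sim}.
\]
\end{thm}

\begin{proof}
Density is part of Proposition~\ref{prop:follow}. Given $g_0,g_1\in\M_U$ and $\epsilon>0$, choose $P$ as in that proposition. For small $s$,
\[
d_U(g_0,g_1)\le d_U(g_0,g_0^s)+d(g_0,g_1)+\epsilon+d_U(g_1^s,g_1).
\]
By Proposition~\ref{prop:create}, the first and last terms tend to zero with $s$. Hence $d_U=d$, and Theorem~\ref{thm:clarke} identifies the completion.
\end{proof}

\subsection{The Remaining Case in Dimension Three}\label{sec:three}

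Lemma~\ref{lem:tt} is false on $S^2$. As a substitute, we construct a seed inside which further seeds can be created.

\begin{lem}\label{lem:catalyst}
For $n\ge3$ there is a seed $k'$ with the following property. If $g\in\M_U$ and $g'_s$ is obtained by planting $k'$ at one point with size $s$, then
\[
\lim_{s\to0}\ \limsup_{s'\to0}\ d_U\bigl(g'_s,(g'_s)^{s'}\bigr)=0,
\]
where $(g_s')^{s'}$ is obtained by planting $k$ at the same point.
\end{lem}

\begin{proof}
The metric $h=e^{2|y|^2}\delta$ has negative Ricci curvature. By Lemma~\ref{lem:plant}, there is a small $s_1$ such that planting $k$ at the origin with any size at most $s_1$ preserves a bound $\Ric\le-c$ on $B_1$, both for $h$ and for all metrics sufficiently close to it. Let $h_t$ be the straight segment from $h$ to $h^{s_1}$.

As in Lemma~\ref{lem:potential}, choose $u_1=e^{A|y|^2}$ with $\HH_{h_t}u_1>0$ on $\overline{B_1}$, and then $N$ with $\Ric(e^{2Nu_1}h_t)<0$ there, for all $t$. Let $u_0$ be a radial function with $u_0',u_0''\ge0$ that is constant on $B_1$ and equals $u_1$ outside $B_2$. By \eqref{eq:conf} and \eqref{eq:radial}, the metrics
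\[
e^{2N((1-\vartheta)u_0+\vartheta u_1)}h_t
\]
have negative Ricci curvature when $t=0$, $\vartheta=1$ or $t=1$. They form a path, fixed outside $B_2$, from $H:=e^{2Nu_0}h$ to the metric obtained by planting $k$ in $H$ at the origin.

We next find a seed containing $(B_3,H)$. Extend $H|_{B_5}$ to a metric $G$ on $\R^n$ that is Euclidean outside $B_6$. Form $e^{2\eta v}G^s$ as in the proof of Proposition~\ref{prop:follow}, taking for $P$ a maximal $Rs$-separated subset of $\{4\le|y|\le7\}$. For small $\eta$ and $s$, this metric equals $H$ on $B_3$. Its Ricci curvature is negative on the annulus and on $Z$, by that proof. It is negative on $B_4\setminus Z$, where $\Ric(G^s)<0$ by Lemma~\ref{lem:plant} and $\HH v\ge0$. Outside $B_7$ the metric $G$ is flat, so $\Ric(G^s)\le0$. There, by \eqref{eq:halo}, the Ricci curvature is negative on $\bigcup_p\{\rho_p<2R\}$, and off this union the metric agrees with $\delta$ to infinite order. After a rescaling, $e^{2\eta v}G^s-\delta$ is therefore a seed, which we call $k'$.

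As $s\to0$, a rescaled ball in $g'_s$ converges smoothly to $(B_3,H)$. By Lemma~\ref{lem:transplant}, the $d_U$-distance from $g'_s$ to $g_s'$ with $k$ planted at the center, with size a fixed multiple of $s$, tends to zero. By the choice of $s_1$, we can shrink this copy of $k$ to any smaller size while keeping $\Ric\le-cs^{-2}$ on its support. This adds length $O(s^{n/2})$.
\end{proof}

\begin{thm}\label{thm:section}
For every $n\ge3$ and every upper Ricci bound $U$, there is an isometric embedding $J:\M_f/{\sim}\to\overline{\M_U}$ with $\iota\circ J=\mathrm{id}$.
\end{thm}

\begin{proof}
Plant $k$ at one framed point of $g\in\M_U$. By Lemma~\ref{lem:plant}, $g^s$ has a limit $\Sigma g\in\overline{\M_U}$ as $s\to0$. Suppose $g_t$ is a smooth path in $\M_U$ and the framed point moves smoothly with $t$. For small $s$ the path $g_t^s$ lies in $\M_U$. Since $|\partial_tg_t^s|\le C/s$ on the seed, its length is at most $L(g_t)+O(s^{(n-2)/2})$. So $\Sigma g$ does not depend on the framed point, and $\Sigma$ extends to a $1$-Lipschitz map of $\overline{\M_U}$ to itself. Define $\Sigma'$ in the same way using $k'$.

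Seeds at distinct points can be shrunk independently, at a cost that tends to zero with their sizes. Hence $\Sigma\Sigma'=\Sigma'\Sigma$, and planting $k$ on a finite set $P$ gives $g^s\to\Sigma^{|P|}g$. Lemma~\ref{lem:catalyst} says that $\Sigma\Sigma'=\Sigma'$. Clearly $\iota\Sigma'g=g$ for $g\in\M_U$. For every $j$ we get
\[
d(g_0,g_1)\le d_U(\Sigma'g_0,\Sigma'g_1)=d_U(\Sigma'\Sigma^jg_0,\Sigma'\Sigma^jg_1)\le d_U(\Sigma^jg_0,\Sigma^jg_1).
\]
By Proposition~\ref{prop:follow}, the infimum of the right side over $j$ is at most $d(g_0,g_1)$. So $\Sigma'$ is an isometric embedding of $(\M_U,d)$, and by density it extends to the required map $J$.
\end{proof}

\section{Pinched Ricci Curvature}\label{sec:pinched}

In this section $0<\tau<1/n$. We show that a short path in $\M_{\tau,\kappa}$ cannot change the geometry by much. The set is nonempty for small $\tau$, since each element of $\M_{0,\kappa}$ belongs to it for all small $\tau$. For $g\in\M_{\tau,\kappa}$, the tensor $E=\frac{\kappa}{1-n\tau}g-\Ric(g)$ satisfies
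\begin{equation}\label{eq:E}
E\ge\tau(\tr_gE)\,g\ge0 ,
\end{equation}
where the second inequality follows by taking the trace of the first. We fix $\alpha$ with
\[
0<\alpha<1,\qquad n-2+\alpha<\frac{n-2}{1-2\tau},
\]
and write $[\,\cdot\,]_{\alpha}$ for the H\"older seminorm. The blow-up arguments below follow the methods of Simon \cite{Sim} and Anderson \cite{And}.

\subsection{A H\"older Estimate}

\begin{lem}\label{lem:liouville}
Let $h$ be a continuous symmetric tensor field on $\R^n$ with $|h(y)|\le C|y|^\alpha$. Suppose that $\dv(h-\frac12(\tr h)\delta)=0$ and $\Delta h\ge\tau(\tr\Delta h)\delta$ in the sense of distributions. Then $h=0$.
\end{lem}

\begin{proof}
Let $F$ be the Laplacian of a mollification of $h$. Then $F\ge\tau(\tr F)\delta\ge0$, and $T=\frac12(\tr F)\delta-F$ is divergence free. Set $I(r)=\int_{B_r}\tr F$. Applying the divergence theorem to $T(y,\cdot)$ gives
\[
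\frac{n-2}2\,I(r)=r\int_{\partial B_r}T(\nu,\nu)\le\Bigl(\frac12-\tau\Bigr)r\,\frac{dI}{dr}.
\]
So $r^{-(n-2)/(1-2\tau)}I(r)$ is nondecreasing. Integrating $\tr F$ against a cutoff function shows that $I(r)\le Cr^{n-2+\alpha}$ for $r\ge1$. By the choice of $\alpha$, $I=0$, and so $F=0$. Thus $h$ is harmonic and has sublinear growth. It is therefore constant, and $h(0)=0$.
\end{proof}

\begin{lem}\label{lem:holder}
Let $g_i$ be smooth metrics on $B_2$ for which the coordinates are harmonic. Suppose that $\Ric(g_i)\le(\tau\scal(g_i)+\kappa_i)g_i$ with $\kappa_i\to0$, and that $g_i\to\delta$ uniformly. Then $[g_i]_{\alpha,B_1}\to0$.
\end{lem}

\begin{proof}
Suppose not. Let $D(x)=\frac32-|x|$. Along a subsequence,
\[
Q_i:=\max_{x\ne x'\in\overline{B_{3/2}}}\ \min(D(x),D(x'))^\alpha\,\frac{|g_i(x)-g_i(x')|}{|x-x'|^\alpha}\ge c .
\]
Let $x_i,x_i'$ attain the maximum, and put
\[
r_i=|x_i-x_i'|,\qquad D_i=\min(D(x_i),D(x_i')),\qquad\omega_i=|g_i(x_i)-g_i(x_i')|=Q_i(r_i/D_i)^\alpha .
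\]
Since $\omega_i\to0$, we have $r_i/D_i\to0$. Since $\omega_i\ge cr_i^\alpha$, we have $\kappa_ir_i^2/\omega_i\to0$.

Let $G_i(y)$ be the matrix $g_i(x_i+r_iy)$, and let $h_i=(G_i-G_i(0))/\omega_i$. Then $[h_i]_\alpha\le2^\alpha$ on the ball of radius $D_i/(2r_i)$, and $|h_i|=1$ at some unit vector. So a subsequence converges locally uniformly to some $h\ne0$ with $|h(y)|\le2^\alpha|y|^\alpha$.

Let $E_i$ be the tensor in \eqref{eq:E} for the metric $G_i$ and the constant $\kappa_ir_i^2$. The formula for the Ricci tensor in harmonic coordinates gives
\begin{equation}\label{eq:harm}
2E_i/\omega_i=\partial_a(G_i^{ab}\partial_bh_i)+O(\omega_i|\partial h_i|^2)+o(1).
\end{equation}
Fix a cutoff function $\chi$ and a constant vector $\xi$, and let $f=h_i(\xi,\xi)$. Choose $C_0$, independent of $i$, with $|f|\le C_0$ on the support of $\chi$. Evaluate \eqref{eq:harm} on $(\xi,\xi)$, multiply by $\chi^2(f+C_0)\ge0$ and integrate by parts. As $E_i\ge0$, we get
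\[
\int\chi^2|\partial f|^2\le C+C\omega_i\int\chi^2|\partial h_i|^2 .
\]
Summing over $\xi=e_a$ and $\xi=e_a+e_b$ and absorbing the last term, we see that $h_i$ is bounded in $H^1_{\mathrm{loc}}$.

Hence \eqref{eq:harm} gives $2E_i/\omega_i\to\Delta h$ as distributions. By \eqref{eq:E}, $E_i\ge(\tau-o(1))(\tr_\delta E_i)\delta$, so $\Delta h\ge\tau(\tr\Delta h)\delta$. The condition that the coordinates are harmonic reads $G_i^{ab}(\partial_a(h_i)_{bc}-\frac12\partial_c(h_i)_{ab})=0$, and it passes to the weak limit. Lemma~\ref{lem:liouville} now gives $h=0$, a contradiction.
\end{proof}

Call a harmonic chart $B_r\to M$ \emph{admissible} if in it $\frac12\delta\le g\le2\delta$ and $r^\alpha[g]_\alpha\le1$. Let $r_H(g)\in(0,\infty)$ be the supremum of the $r$ such that every point is the center of an admissible chart of radius $r$.

\begin{lem}\label{lem:radius}
For each $g_0\in\M$ there is $\epsilon_0>0$ such that $r_H(g)\ge\epsilon_0$ whenever $g\in\M_{\tau,\kappa}$ and $\sup|g-g_0|_g\le\epsilon_0$.
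\end{lem}

\begin{proof}
Otherwise there are $g_i\in\M_{\tau,\kappa}$ with $g_i\to g_0$ uniformly and $r_i=r_H(g_i)\to0$. The metrics $\hat g_i=r_i^{-2}g_i$ have $r_H=1$. Choose a point $p_i$ that is not the center of an admissible chart of radius $2$ for $\hat g_i$.

Fix $\alpha'<\alpha$. Complete pointed manifolds with a lower bound on $r_H$ subconverge, in the pointed $C^{\alpha'}$ topology, to a manifold with a $C^\alpha$ metric \cite[Thm.~11.3.6]{Pet}. Since $g_i\to g_0$ uniformly, the limit of $(M,\hat g_i,p_i)$ is isometric to $\R^n$ as a metric space. A distance-preserving homeomorphism between $C^\alpha$ metrics is a $C^{1,\alpha}$ diffeomorphism \cite{Tay}. So there are $C^{1,\alpha'}$ charts $\overline{B_8}\to M$, centered at $p_i$, in which $\hat g_i\to\delta$ in $C^{\alpha'}$.

Solve the Dirichlet problem for $\Delta_{\hat g_i}$ on $B_8$, with the coordinate functions as boundary values. By the Schauder estimates for equations in divergence form \cite[\S8.11]{GT}, the solutions converge in $C^{1,\alpha'}$ to the coordinate functions. After a translation they give smooth harmonic charts $B_4\to M$, centered at $p_i$, in which $\hat g_i\to\delta$ uniformly. By Lemma~\ref{lem:holder}, rescaled, $[\hat g_i]_{\alpha,B_2}\to0$. This contradicts the choice of $p_i$.
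\end{proof}

\subsection{Short Paths}

\begin{thm}\label{thm:rigid}
Let $\N=\M_{\tau,\kappa}$ with $0<\tau<1/n$, and let $g_0\in\N$. There are $\ell_0,C>0$ such that for every $g\in\N$ with $d_\N(g_0,g)<\ell_0$, some $\varphi\in\DO$ satisfies
\[
\sup_M|\varphi^*g_0-g|_g\le C\,d_\N(g_0,g)^{\alpha/(n+\alpha)} .
\]
\end{thm}

\begin{proof}
Let $u_0:M\to\R^{2n+1}$ be an embedding, and let $\pi$ be a smooth retraction of a tubular neighborhood onto $M$. Let $\beta$ be a smooth, compactly supported symmetric tensor field on $\R^{2n+1}$ that equals $\pi^*g_0$ within distance $\epsilon_0$ of $u_0(M)$. Here $\epsilon_0<1$ is as in Lemma~\ref{lem:radius}, decreased if necessary.

Let $g_t$, $t\in[0,1]$, be a smooth path in $\N$ that starts at $g_0$ and has length $\ell$. Put $f=(1-\Delta_{g_0})u_0$, solve $(1-\Delta_{g_t})u_t=f$, and define
\[
F_t=|u_t^*\beta-g_t|_{g_t}+\operatorname{dist}(u_t,u_0(M)).
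\]
This function is Lipschitz in $t$, and $F_0=0$. Let $[0,T]\subset[0,1]$ be the largest initial interval on which $\max F_t\le\epsilon_0$. In what follows $t\le T$, and the constants do not depend on the path.

The map $\varphi_t=\pi\circ u_t$ satisfies $|\varphi_t^*g_0-g_t|_{g_t}\le F_t<1$, so it is a local diffeomorphism. Since $\varphi_0=\mathrm{id}$, it is a covering of degree one, and $\varphi_t\in\DO$. Thus the volume of $g_t$ is bounded, and $r_H(g_t)\ge\epsilon_0$ by Lemma~\ref{lem:radius}.

The maximum principle bounds $|u_t|$ by $\max|f|$. The interior $W^{2,p}$ estimates \cite[Thm.~9.11]{GT} then bound $u_t$ in $C^{1,\alpha}$ in admissible charts of radius $\epsilon_0/4$. So $F_t$ is bounded in $C^\alpha$ in these charts, and consequently
\begin{equation}\label{eq:interp}
(\max F_t)^{1+n/\alpha}\le C\int_MF_t\,d\mu_{g_t}.
\end{equation}

Differentiate in $t$ the identity $\int(\langle du_t,d\zeta\rangle_{g_t}+(u_t-f)\cdot\zeta)\,d\mu_{g_t}=0$, for fixed $\zeta$, and then take $\zeta=\dot u_t$. Since $u_t$ and $|du_t|_{g_t}$ are bounded, this gives $\|\dot u_t\|_{H^1(g_t)}\le C\|\dot g_t\|_{g_t}$. Moreover, $|\partial_tF_t|\le C(|\dot u_t|+|d\dot u_t|+|\dot g_t|)$ and $|\partial_t\mu_{g_t}|\le C|\dot g_t|\mu_{g_t}$. Hence $\int F_t\,d\mu_{g_t}\le C\ell$.

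By \eqref{eq:interp}, $\max F_t\le C\ell^{\alpha/(n+\alpha)}$. For small $\ell$ this is less than $\epsilon_0$, so $T=1$. Take a path to $g$ with $\ell\le2d_\N(g_0,g)$, and let $\varphi=\varphi_1$.
\end{proof}

\begin{cor}\label{cor:notfull}
Every $g_0\in\N$ is the $d$-limit of a sequence in $\N$ whose $d_\N$-distance from $g_0$ is bounded away from zero. In particular, $\N$ is not full.
\end{cor}

\begin{proof}
The set $\N$ is $C^2$-open, and every $C^2$-neighborhood of $g_0$ contains metrics of the same volume with $\sup|d\scal|$ arbitrarily large. So some $g_1\in\N$ has the volume of $g_0$ and is not isometric to it. By Theorem~\ref{thm:mio}, there are $\varphi_j\in\DO$ with $d(g_0,\varphi_j^*g_1)\to0$.

Suppose $d_\N(g_0,\varphi_j^*g_1)\to0$ along a subsequence. Then Theorem~\ref{thm:rigid} gives diffeomorphisms $(M,g_1)\to(M,g_0)$ whose bi-Lipschitz constants tend to $1$. By the Arzel\`a--Ascoli and Myers--Steenrod theorems, $g_0$ and $g_1$ are isometric, a contradiction.
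\end{proof}

\section{Application to Teichm\"uller Theory}\label{sec:teich}

Let $\CC\subset\M$ be the set of metrics whose scalar curvature is a negative constant, and let $\CC_1\subset\CC$ consist of those of unit volume. On a surface of genus at least two, $\CC_1/\DO$ is Teichm\"uller space, and the $L^2$ metric induces a multiple of the Weil--Petersson metric on it. This was the motivation for \cite{C1}. We show that the situation is entirely different for $n\ge3$.

\subsection{Metrics of Constant Scalar Curvature}

The next lemma is a version, with control of the time derivative, of the corrugation of Aliouane, Rifford and Theilli\`ere \cite{ART}; see also \cite[\S3]{Wan}. For a single metric, such corrugations are combined with a conformal correction in \cite{Ex}. Pointwise norms are taken with respect to a fixed metric.

\begin{lem}\label{lem:corrugate}
Let $g_t$ be a smooth path in $\M$ and $b_t$ a smooth path of functions, $t\in[0,1]$. For each $\epsilon>0$ there is a smooth path $\tilde g_t$ in $\M$ such that $\tilde g_t=g_t$ whenever $b_t\equiv0$, and such that
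\[
\tilde g_t-g_t\qquad\text{and}\qquad\scal(\tilde g_t)-\scal(g_t)+b_t^2,
\]
together with their first $t$-derivatives, have norm at most $\epsilon$ everywhere.
\end{lem}

\begin{proof}
Write $1=\sum\chi_j^2$ with each $\chi_j$ supported in a chart, and treat the functions $\chi_jb_t$ one after another. We may thus assume that $b=b_t$ is supported in a chart. Let $\xi$ be its first coordinate. Choose a $g_t$-orthonormal frame $e_1=\nu,e_2,\dots,e_n$, smooth in $t$, with $\nu=\nabla\xi/|d\xi|$. Let $T(\theta)$ act on $\operatorname{span}(e_2,e_3)$ by
$\left(\begin{smallmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{smallmatrix}\right)$
and vanish on the orthogonal complement. For large $\lambda$, put
\[
g^\lambda_t=g_t\Bigl(\exp\Bigl(\frac{\sqrt2\,b}{\lambda|d\xi|}\,T(\lambda\xi)\Bigr)\cdot\,,\,\cdot\Bigr).
\]

Let $\mathrm{II}$ and $H$ be the second fundamental form and mean curvature of the level sets $Y$ of $\xi$. For any metric,
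\[
\scal=\scal_Y-|\mathrm{II}|^2-H^2-2\nu(H)-2|d\xi|\,\Delta_Y(|d\xi|^{-1}).
\]
Passing from $g_t$ to $g^\lambda_t$ does not change $\nu$, $|d\xi|$ or the volume form, so it does not change $H=\dv\nu$. The phase $\lambda\xi$ is constant on each level set, so the induced metrics change by $O(\lambda^{-1})$ in $C^2$. The form $\mathrm{II}$ changes by $(b/\sqrt2)\,\partial_\theta T+O(\lambda^{-1})$. Therefore
\[
\scal(g_t^\lambda)=\scal(g_t)-b^2-p+O(\lambda^{-1}),\qquad p=\sqrt2\,b\,\langle\mathrm{II},\partial_\theta T(\lambda\xi)\rangle .
\]

Let $w=p/(2(n-1)\lambda^2|d\xi|^2)$. Since $\partial_\theta^2T=-T$, we have $-2(n-1)\Delta_{g_t^\lambda}w=p+O(\lambda^{-1})$. So $\tilde g_t=e^{2w}g_t^\lambda$ has scalar curvature $\scal(g_t)-b^2+O(\lambda^{-1})$. Each error term is $\lambda^{-1}$ times a smooth function of the point, of $t$, of $\lambda^{-1}$, and of $\lambda\xi$ modulo $2\pi$. The phase does not depend on $t$, so the $t$-derivatives of the errors are also $O(\lambda^{-1})$.
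\end{proof}

\begin{thm}\label{thm:csc}
For $n\ge3$ the set $\CC$ is full. In particular, $\overline{(\CC,d_\CC)}\cong\M_f/{\sim}$.
\end{thm}

\begin{proof}
Let $g_0,g_1\in\CC$, and let $g_t$ be a smooth path in $\M$ between them that is constant near $t=0$ and $t=1$. Choose a smooth function $\Lambda(t)>0$ with $\Lambda(t)+\scal(g_t)>0$ for $0<t<1$, such that $\Lambda=-\scal(g_0)+t^2$ near $0$ and $\Lambda=-\scal(g_1)+(1-t)^2$ near $1$. Then $b_t=(\Lambda+\scal(g_t))^{1/2}$ is smooth, and $b_0=b_1=0$.

Let $\tilde g_t$ be given by Lemma~\ref{lem:corrugate}, and write $S=\scal(\tilde g_t)$. Then $S+\Lambda$ and its $t$-derivative are $O(\epsilon)$. Here and below the implied constants do not depend on $\epsilon$. With $q=\frac{n+2}{n-2}$, the metric $u^{4/(n-2)}\tilde g_t$ has scalar curvature $-\Lambda$ exactly when
\begin{equation}\label{eq:yamabe}
-\tfrac{4(n-1)}{n-2}\,\Delta_{\tilde g_t}u+Su+\Lambda u^q=0 .
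\end{equation}
There are constant sub- and supersolutions of the form $1+O(\epsilon)$, so there is a solution between them. By the maximum principle, every positive solution is $1+O(\epsilon)$. In this range $S+q\Lambda u^{q-1}\ge c$. Hence the solution $u_t$ is unique, depends smoothly on $t$ by the implicit function theorem, and equals $1$ at $t=0,1$.

Testing \eqref{eq:yamabe} with $u-1$ gives $\|du\|_{L^2}=O(\epsilon)$. Now differentiate the weak form of \eqref{eq:yamabe} in $t$ and test with $\dot u$. The tensor $\partial_t\tilde g_t$ is bounded, while $Su+\Lambda u^q$ and $\dot Su+\dot\Lambda u^q$ are $O(\epsilon)$. So
\[
c\,\|\dot u\|_{H^1}^2\le C\|du\|_{L^2}\|d\dot u\|_{L^2}+C\epsilon\|\dot u\|_{L^2},
\]
and $\|\dot u\|_{L^2}=O(\epsilon)$. Thus $u_t^{4/(n-2)}\tilde g_t$ is a path in $\CC$ from $g_0$ to $g_1$, of length $L(g_t)+O(\epsilon)$. This proves $d_\CC=d$.

The same construction, for a constant path $g\in\M$ and a large constant $\Lambda$, gives elements of $\CC$ converging to $g$ uniformly, and hence with respect to $d$.
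\end{proof}

\subsection{The Weil--Petersson Distance in Higher Dimensions}

\begin{cor}\label{cor:wp}
If $n\ge3$, then $\inf_{\varphi\in\DO}d_{\CC_1}(g_0,\varphi^*g_1)=0$ for all $g_0,g_1\in\CC_1$. That is, the distance induced on $\CC_1/\DO$ vanishes identically.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:mio} and \ref{thm:csc}, there are arbitrarily short paths $g_t$ in $\CC$ from $g_0$ to the orbit of $g_1$. By Theorem~\ref{thm:clarke}, their volumes $V_t$ stay close to $1$. The path $V_t^{-2/n}g_t$ lies in $\CC_1$. Its velocity is $V_t^{-2/n}$ times the component of $\dot g_t$ that is $L^2$-orthogonal to $g_t$, so its speed is at most $V_t^{-1/2}\|\dot g_t\|_{g_t}$.
\end{proof}

The Weil--Petersson distance on Teichm\"uller space is nondegenerate, so Theorem~\ref{thm:csc} does not extend to surfaces.

\end{document}
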